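\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
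\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title[The observation threshold for force reconstruction]{The sharp observation threshold for reconstructing a driving force from low modes in the 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, how many Fourier modes of a two-dimensional periodic flow must be observed in order to recover a force acting on the observed modes. Let $N$ be the largest observed wavenumber and $G$ the Grashof number. If $N^2\ge G$, the iterative algorithm of Martinez converges at any prescribed geometric rate; its original analysis required $N^2\gtrsim G^3$. Our main result is that no method can improve on this scaling, even for time-independent forces. For every large $N$ we construct two stationary flows with identical observations whose forces act only on the observed modes, have Grashof number $O(N^2)$, and differ by a fixed fraction of their size. The construction is a bifurcation from a thin annular vortex whose neutral mode oscillates faster than the vortex itself.
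\end{abstract}

\maketitle

{\noindent\small\bf Keywords: force reconstruction, identifiability, data assimilation, nudging, determining modes, Grashof number, Orr--Sommerfeld equation, bifurcation, Navier--Stokes equations}

\section{Introduction}

The force that drives a fluid is often less accessible than the motion it produces, and that motion is itself measured only at large scales. It is natural to ask what resolution is needed before such measurements determine the force. We study this question for the Navier--Stokes equations on $\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\label{eq:intro}
\partial_tu+(u\cdot\nabla)u=\nu\Delta u-\nabla\pi+f,\qquad\nabla\cdot u=0.
\end{equation}
The viscosity $\nu$ is known. The data are the time series $P_Nu(t)$, where $P_N$ retains the wavenumbers $|k|\le N$. The unknown force satisfies $f=P_Nf$, and its size is measured by the Grashof number $G$.

Martinez \cite{M} introduced an algorithm for this problem, which alternates between the nudging scheme of Azouani, Olson and Titi \cite{AOT} and an update of the force. He proved that each stage reduces the error by a factor $\beta\in(0,1)$ provided that
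\begin{equation}\label{eq:old}
\beta^2N^2>c(\gamma_0)\,(\sigma+G)\,G^2,
\end{equation}
where $\gamma_0$ is the initial relative error and $\sigma$ is the ratio of the $H^1$ and $L^2$ norms of $f$. He also asked whether such a condition is sharp. Farhat, Larios, Martinez and Whitehead \cite{FLMW} analyzed and tested a related algorithm for time-independent forces. Br\"ocker, Carigi, Kuna and Martinez \cite{BCKM} extended the theory to forces of \emph{quasi-finite rank}, whose high modes are a known function of their low modes; they expressly make no claim of optimality. For identifiability of the viscosity, see \cite{MSW}. The results on forces just cited give sufficient conditions, and we know of no earlier lower bound on $N$ in terms of $G$.

We show that the threshold is $N^2\asymp G$. In one direction, \eqref{eq:old} can be replaced by $N^2\ge G$, with no dependence on $\beta$, $\gamma_0$ or $\sigma$. This is the scaling of the bound of Jones and Titi \cite{JT} on the number of determining modes \cite{FP}. Our proof adapts their time-averaged enstrophy argument. It also uses the direct insertion filter of Olson and Titi \cite{OT}, which is the infinite-gain limit of nudging \cite{CFMV}.

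The other direction is the main contribution. When $G$ is a sufficiently large multiple of $N^2$, the observations do not determine the force, even among stationary flows. The exponent comes from the scaling $u\mapsto Nu(Nx)$, which multiplies the $L^2(\R^2)$ norm of the force by $N^2$. A counterexample should therefore be a single structure of diameter $O(1/N)$. This agrees with the observation of Cheskidov and Dai \cite{CD} that the Jones--Titi bound corresponds to extreme intermittency. The difficulty is that the structure must be made of observed modes, while it must support a stationary disturbance made only of unobserved ones.

The construction draws on several known ideas. Non-uniqueness of stationary flows by bifurcation goes back to Yudovich \cite{Y}. Locating neutral modes of a shear flow $U$ through the operator $-\partial_y^2+U''/U$ is classical; see \cite{DR,Lin}. That a band-limited function can locally oscillate faster than its highest frequency is known as superoscillation \cite{B}. Unstable vortices, and ring modes of high angular wavenumber, appear in \cite{V,AO}. We do not use theorems from these works.

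Section \ref{sec:not} fixes notation, Section \ref{sec:alg} describes the algorithms, and Section \ref{sec:res} states the results. The arguments are outlined in Section \ref{sec:out}. Section \ref{sec:conv} contains the sensitivity estimate and the proofs of convergence. The counterexample is built in Sections \ref{sec:shear}--\ref{sec:torus}.

\section{Notation and Functional Setting}\label{sec:not}

We write $\|\cdot\|$ and $\lb\cdot,\cdot\rb$ for the $L^2$ norm and inner product, and $\lb x\rb=(1+|x|^2)^{1/2}$. Let $H$ be the space of mean-free, divergence-free $L^2$ vector fields on $\T^2$. Let $A=-\Delta$, and let $B(a,b)$ be the projection of $(a\cdot\nabla)b$ onto $H$. For real $N\ge1$ put $Q_N=I-P_N$. Equation \eqref{eq:intro} becomes
\begin{equation}\label{eq:nse}
u'+\nu Au+B(u,u)=f.
\end{equation}
We assume $f\in L^\infty(t_0,\infty;H)$, and $G>0$ denotes any number with $\|f(t)\|\le\nu^2G$. Suprema in time are essential suprema. For data in $H\cap H^1$ there is a unique global strong solution \cite{CF}, and it satisfies
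\[
\frac d{dt}\|A^{1/2}u\|^2+\nu\|Au\|^2\le\nu^3G^2 .
\]
After increasing $t_0$, we may therefore assume that for all $t\ge s\ge t_0$,
\begin{equation}\label{eq:apriori}
\|A^{1/2}u(t)\|^2\le2\nu^2G^2,\qquad\int_s^t\|Au\|^2\le2\nu G^2+\nu^2G^2(t-s).
\end{equation}

Put $\cB(w)=B(u+w,u+w)-B(u,u)$. The identity $\lb B(w,w),Aw\rb=0$ and its polarization give
\begin{equation}\label{eq:polar}
\lb\cB(w),Aw\rb=-\lb B(w,w),Au\rb.
\end{equation}
Write $(a\cdot\nabla)b$ in divergence form. The embedding $H^1\subset L^4$, together with \eqref{eq:apriori}, yields the first bound below. Bernstein's inequality from $L^1$ to $L^2$ yields the second:
\begin{equation}\label{eq:low}
\|P_N\cB(w)\|\le C_0N\big(\nu G+\|A^{1/2}w\|\big)\|A^{1/2}w\|,\qquad\|P_NB(a,b)\|\le CN^2\|a\|\,\|b\|.
\end{equation}
Here $C_0$ and $C$ are absolute constants.

\section{Description of the Algorithms}\label{sec:alg}

\subsection{The iteration of \cite{M}} Fix $\mu>0$ and an initial guess $f_0=P_Nf_0\in L^\infty(t_0,\infty;H)$. Given $f_{n-1}$ on $[t_{n-1},\infty)$, solve
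\begin{equation}\label{eq:nudge}
v_n'+\nu Av_n+B(v_n,v_n)=f_{n-1}-\mu P_N(v_n-u),\qquad t\ge t_{n-1},
\end{equation}
from any datum in $H\cap H^1$. Since $\mu P_N$ is bounded, nonnegative and commutes with $A$, the usual theory gives a global strong solution for every $\mu$. Put $u_n=P_Nu+Q_Nv_n$. After waiting until some time $t_n\ge t_{n-1}$, set
\begin{equation}\label{eq:update}
f_n=(P_Nu)'+\nu AP_Nu+P_NB(u_n,u_n),\qquad t\ge t_n.
\end{equation}

\subsection{Direct insertion} The second estimator has no tuning parameter and also covers forces of quasi-finite rank. Suppose that
\begin{equation}\label{eq:qfr}
f=\ell+F(\ell),\qquad\ell=P_{N_0}f,
\end{equation}
where $1\le N_0\le N$ and $F:P_{N_0}H\to Q_{N_0}H$ is a known map with Lipschitz constant $L$ in $L^2$. Let $\Pi_G$ be the nearest-point projection of $P_{N_0}H$ onto its ball of radius $\nu^2G$. With $p=P_Nu$, solve
\begin{equation}\label{eq:insert}
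\begin{gathered}
q'+\nu Aq+Q_NB(p+q,p+q)=Q_NF(\tilde\ell),\qquad q(t_0)\in Q_NH\cap H^1,\\
\tilde\ell=\Pi_GP_{N_0}\big(p'+\nu Ap+B(p+q,p+q)\big),
\end{gathered}
\end{equation}
and put $\tilde f=\tilde\ell+F(\tilde\ell)$. The right-hand side is bounded and locally Lipschitz in $q\in H$, so local well-posedness is standard. The estimates of Section \ref{sec:conv} make the solution global. For $F=0$, the equation for $q$ is the filter of \cite{OT}.

\section{Statements of Main Results}\label{sec:res}

In the first two theorems, $u$ is a strong solution satisfying \eqref{eq:apriori}, and $\Lambda=\exp(3G^2/(2N^2))$.

\begin{Thm}\label{thm:iter}
Suppose that $f=P_Nf$ and
\begin{equation}\label{eq:cond}
N^2\ge G.
\end{equation}
Let $\beta\in(0,1)$ and $\gamma_0=\sup_{t\ge t_0}\|f_0-f\|/(\nu^2G)$. There is an absolute constant $c_0$ such that, for every $\mu\ge c_0\nu\Lambda N^6(1+\gamma_0)^2\beta^{-2}$, the times $t_n$ can be chosen so that
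\[
\sup_{t\ge t_n}\|f_n(t)-f(t)\|\le\beta\sup_{t\ge t_{n-1}}\|f_{n-1}(t)-f(t)\|
\]
for all $n\ge1$, unless the right-hand side vanishes, in which case $f$ has already been found.
\end{Thm}

The gain $\mu$ is exponentially large in $G$ when $N^2=G$. It requires no additional observations, and the next theorem dispenses with it.

\begin{Thm}\label{thm:direct}
Suppose that \eqref{eq:qfr} and \eqref{eq:cond} hold. Suppose also that either $F=0$ or $N\ge c_1(1+L)N_0^2$, where $c_1$ is an absolute constant. Then
\[
\|\tilde f(t)-f(t)\|+\|A^{1/2}(p+q-u)(t)\|\le C e^{-\nu N^2(t-t_0)/8}
\]
for a.e.\ $t\ge t_0$, where $C$ depends only on $\nu,N,G,L$ and $\|A^{1/2}q(t_0)\|$.
\end{Thm}

\begin{Thm}\label{thm:sharp}
There are absolute constants $N_*,C_*,c_*>0$ with the following property. For every $\nu>0$ and $N\ge N_*$ there are time-independent forces $f_1,f_2\in P_NH$, and smooth stationary solutions $u_1,u_2$ of \eqref{eq:nse} with these respective forces, such that
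\[
P_Nu_1=P_Nu_2,\qquad\|f_1\|,\|f_2\|\le C_*\nu^2N^2,\qquad\|f_1-f_2\|\ge c_*\nu^2N^2.
\]
\end{Thm}

Call the pair $(N,G)$ \emph{identifiable} if any two solutions with the same observations, driven by forces $f_j=P_Nf_j$ with $\|f_j(t)\|\le\nu^2G$, satisfy $\sup_{s\ge t}\|f_1(s)-f_2(s)\|\to0$ as $t\to\infty$. The estimator \eqref{eq:insert} depends only on the observations, so Theorems \ref{thm:direct} and \ref{thm:sharp} give the following.

\begin{Cor}
The pair $(N,G)$ is identifiable if $G\le N^2$. It is not identifiable if $G\ge C_*N^2$ and $N\ge N_*$. Both statements also hold within the class of time-independent forces.
\end{Cor}

\begin{Rmk}
Theorem \ref{thm:sharp} also concerns state estimation with a \emph{known} force. For the reference solution $u_1$, the filter of \cite{OT} has the spurious stationary state $q=Q_Nu_2\ne Q_Nu_1$. Hence that filter, too, requires $N^2\gtrsim G$ in general.
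\end{Rmk}

\begin{Rmk}
The constants in Theorem \ref{thm:sharp} are not explicit. Its forces occupy wavenumbers comparable to $N$, so it does not decide whether fewer modes suffice when the force is known to lie in a band that stays fixed as $G\to\infty$. Since $f_1\ne f_2$, it also makes no claim about the number of determining modes for a single force.
\end{Rmk}

\section{Outline of the Arguments}\label{sec:out}

For convergence we use only the time average of $\|Au\|^2$, and we allow $\mu\gg\nu N^2$. Then $N$ has only to make the high modes stable, and the contraction is supplied by $\mu$.

For Theorem \ref{thm:sharp}, rescale so that $\nu=1$ and the cutoff is at $|k|=1$. The torus becomes $\T_N=(\R/2\pi N\Z)^2$. On $\T_N$ or $\R^2$, let $P$ and $Q$ be the projections onto $|k|\le1$ and $|k|>1$, and put $\cK=Q(-\Delta)^{-1}$.

Let $p$ be divergence-free with spectrum in $|k|\le1/2$ and vorticity $\omega$. Then $QB(p,p)=0$, so $p$ is a stationary solution with a force in the range of $P$. Let $w=Qw$ have vorticity $\xi$, so that $w=-\nabla^\perp\cK\xi$ with $\nabla^\perp=(-\partial_2,\partial_1)$. Then $p+w$ is also such a solution exactly when
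\begin{equation}\label{eq:high}
\xi+T(p)\xi+\cN(\xi)=0,\qquad T(p)\xi=\cK(p\cdot\nabla\xi+w\cdot\nabla\omega),\quad\cN(\xi)=\cK\operatorname{div}(w\xi).
\end{equation}
We regard $T(p)$ and $\cN$ as defined on all of $L^2$; any solution of \eqref{eq:high} automatically satisfies $\xi=Q\xi$. We need a nonzero solution with bounds independent of $N$, and we obtain it in three steps.

First, we find a band-limited shear flow with a stationary neutral mode whose streamwise wavenumber is far above the cutoff. Second, we bend this flow into a ring, which localizes it. The ring could also be neutral in other angular modes. These cannot be discarded by symmetry, because $\T_N$ is not rotation invariant, and we remove them by analytic continuation. Third, we pass from $\R^2$ to $\T_N$.

A zero of a $C^1$ map between Banach spaces is \emph{nondegenerate} if the derivative there is an isomorphism. Such a zero persists, remains nondegenerate, and depends continuously on parameters under $C^1$-small perturbations. This holds uniformly over compact families.

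Now let $U\mapsto T(U)$ be a bounded real-linear map from a real Banach space to the compact operators on a complex $L^2$ space. Transposes are taken with respect to the bilinear pairing $\int\zeta\xi$. Call $U$ \emph{regular} for $T$ if $\ker(I+T(U))$ is spanned by one vector $\xi$ and, with $\zeta$ spanning the kernel of the transpose, the map $W\mapsto\int\zeta\,T(W)\xi$ is onto $\C$. In that case there are $W_1,W_2$ such that $(\xi,0)$ is a nondegenerate zero of
\begin{equation}\label{eq:border}
L^2\times\R^2\ni(\xi',s)\longmapsto\Big(\big(I+T(U+s_1W_1+s_2W_2)\big)\xi',\ \lb\xi',\xi\rb-\|\xi\|^2\Big)\in L^2\times\C.
\end{equation}
Conversely, at any nondegenerate zero $(\xi',s)$ of a map of this form, $U+s_1W_1+s_2W_2$ is regular.

\section{Sensitivity Analysis and Proofs of Convergence}\label{sec:conv}

Put $\cE=\|A^{1/2}w\|^2$ and $\cD=\nu\|Aw\|^2+\mu\|A^{1/2}P_Nw\|^2$.

\begin{Prop}\label{prop:sens}
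Let $N^2\ge G$ and $\mu\ge10\nu N^4$. Suppose that for $t\ge s\ge t_0$ and some constant $\kappa\ge0$,
\begin{equation}\label{eq:bal}
\tfrac12\cE'+\cD\le\lb B(w,w),Au\rb+\tfrac1{10}\cD+\tfrac12\kappa.
\end{equation}
Then $\cE(t)\le\Lambda\big(e^{-\nu N^2(t-s)/4}\cE(s)+4\kappa/(\nu N^2)\big)$ for all $t\ge s$.
\end{Prop}

\begin{proof}
For $r\ge1$, the disc of radius $r$ contains at most $\pi(r+2^{-1/2})^2\le10r^2$ lattice points. Hence
\[
\sum_{0<|k|\le N}\frac1{\mu|k|^2}+\sum_{|k|>N}\frac1{\nu|k|^4}\le\frac{10N^2}\mu+\frac{40}\nu\int_N^\infty\frac{dr}{r^3}\le\frac{21}{\nu N^2}.
\]
The Cauchy--Schwarz inequality for the Fourier series of $w$, with $21/(4\pi^2)<3/5$, gives $\|w\|_{L^\infty}^2\le3\cD/(5\nu N^2)$. Therefore
\[
|\lb B(w,w),Au\rb|\le\|w\|_{L^\infty}\cE^{1/2}\|Au\|\le\frac25\cD+\frac{3\|Au\|^2}{8\nu N^2}\,\cE.
\]
Since $\cD\ge\nu N^2\cE$, we obtain $\cE'\le a(t)\cE+\kappa$ with $a=3\|Au\|^2/(4\nu N^2)-\nu N^2$. By \eqref{eq:apriori} and $G\le N^2$, we have $\int_{s'}^ta\le\log\Lambda-\nu N^2(t-s')/4$ whenever $s\le s'\le t$. Gronwall's inequality finishes the proof.
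\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
Let $g_n=f_n-f$, and suppose inductively that $E=\sup_{t\ge t_{n-1}}\|g_{n-1}\|$ satisfies $0<E\le\gamma_0\nu^2G$. The difference $w=v_n-u$ solves $w'+\nu Aw+\cB(w)=g_{n-1}-\mu P_Nw$. Test with $Aw$ and use \eqref{eq:polar}. Because $g_{n-1}=P_Ng_{n-1}$,
\[
|\lb g_{n-1},Aw\rb|\le NE(\cD/\mu)^{1/2}\le\tfrac1{10}\cD+\tfrac{5N^2E^2}{2\mu}.
\]
So \eqref{eq:bal} holds with $\kappa=5N^2E^2/\mu$. Choose $t_n$ so that $e^{-\nu N^2(t_n-t_{n-1})/4}\cE(t_{n-1})\le20E^2/(\nu\mu)$. Proposition \ref{prop:sens} gives
\[
\|A^{1/2}w(t)\|\le\delta E\quad(t\ge t_n),\qquad\delta=\big(40\Lambda/(\nu\mu)\big)^{1/2}.
\]
For $c_0\ge40$ we have $\nu\delta\le1$. Subtracting the low-mode part of \eqref{eq:nse} from \eqref{eq:update} gives $g_n=P_N\cB(Q_Nw)$. By \eqref{eq:low}, for $t\ge t_n$,
\[
\|g_n\|\le C_0N(\nu G+\delta E)\delta E\le C_0N^3(1+\gamma_0)\nu\delta E\le C_0(40/c_0)^{1/2}\beta E.
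\]
Taking $c_0=40\max(1,C_0^2)$ closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
The difference $w=p+q-u$ satisfies $w=Q_Nw$, so $\cD=\nu\|Aw\|^2$ for any $\mu$. Since $\Pi_G$ is $1$-Lipschitz and fixes $\ell$,
\[
w'+\nu Aw+Q_N\cB(w)=Q_N\big(F(\tilde\ell)-F(\ell)\big),\qquad\|\tilde\ell-\ell\|\le\min\{2\nu^2G,\ \|P_{N_0}\cB(w)\|\}.
\]
If $F=0$, then \eqref{eq:bal} holds with $\kappa=0$. Otherwise take $c_1\ge2$, so that $N\ge2N_0$. Then only $Q_{N/2}u$ contributes to $P_{N_0}\cB(w)$, and $\|Q_{N/2}u\|\le3\nu G/N\le3\nu N$. By \eqref{eq:low} and $\min\{a,b\}\le\sqrt{ab}$,
\[
\|\tilde\ell-\ell\|\le CN_0^2\nu N\|w\|+\min\{2\nu^2G,\ CN_0^2\|w\|^2\}\le CN_0^2\nu N\|w\|\le CN_0^2N^{-1}\nu\|Aw\|.
\]
Hence $|\lb F(\tilde\ell)-F(\ell),Aw\rb|\le CLN_0^2N^{-1}\cD\le\cD/10$ for $c_1$ large, and again \eqref{eq:bal} holds with $\kappa=0$.

In both cases Proposition \ref{prop:sens} gives the decay of $\|A^{1/2}w\|$. The decay of $\|\tilde f-f\|\le(1+L)\|P_N\cB(w)\|$ follows from \eqref{eq:low}.
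\end{proof}

\section{Neutral Modes of Band-limited Shear Flows}\label{sec:shear}

Let $\cY$ be the Banach space of real functions on $\R$ with spectrum in $[-\frac14,\frac14]$ and norm $\|U\|_\cY=\sup\lb y\rb^{10}|U(y)|$. Every $U\in\cY$ equals its convolution with a fixed Schwartz function, so its derivatives obey the same weighted bound. For $\al\ge4$ define operators on $L^2(\R;\C)$ by
\[
\sA=\al^2-\partial_y^2,\qquad\sK=\sA^{-1},\qquad\sT(\al,U)=i\al\sK(U+U''\sK).
\]
The operator $\sT$ is compact. The equation $\xi+\sT\xi=0$ is the Orr--Sommerfeld equation with phase speed zero.

Fix an even, nonnegative, nonzero Schwartz function $\eta_0$ with spectrum in $[-\frac14,\frac14]$, and let $\chi=\eta_0*\lb\cdot\rb^{-15}$. Then $\chi$ is even, $\chi\ge c\lb y\rb^{-15}$, and $|\chi^{(j)}|\le C_j\lb y\rb^{-15-j}$. For $h,\delta>0$ put
\[
\Phi(y)=y\big((1-y^2)^2+\delta\big),\qquad U_h(y)=\Phi(y/h)\chi(y),\qquad V_h=U_h''/U_h.
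\]
Multiplication by a polynomial does not enlarge the spectrum, so $U_h\in\cY$. The function $U_h$ is odd, and its only zero is a simple one at $0$. Hence $V_h$ is smooth and even, with $|V_h|+|V_h'|\le C_h\lb y\rb^{-2}$. Both $U_h\in\cY$ and $V_h\in W^{1,\infty}$ depend continuously on $h$.

\begin{Lem}\label{lem:SL}
There are $\delta,h_0>0$ such that, for $0<h\le h_0$, the operator $-\partial_y^2+V_h$ has exactly one negative eigenvalue $-\al_h^2$. Moreover $\al_h\ge8$, and $\al_h\to\infty$ as $h\to0$.
\end{Lem}

\begin{proof}
For real $\varphi\in C_c^\infty(\R\setminus\{0\})$ we have $\int\varphi'^2+V_h\varphi^2=\int U_h^2((\varphi/U_h)')^2\ge0$. The quadratic form is thus nonnegative on a subspace of codimension one in $H^1$. So there is at most one negative eigenvalue.

Now let $\varphi=(1-y^2)_+^2$. Since $\Phi''/\Phi=(20y^2-12)/((1-y^2)^2+\delta)$,
\[
\lim_{\delta\to0}\int\varphi'^2+\frac{\Phi''}\Phi\varphi^2=\int_{-1}^1(36y^2-12)(1-y^2)^2\,dy=-\frac{768}{105}.
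\]
Fix $\delta$ for which the integral is negative. As $h\to0$, $h^2V_h(hy)\to\Phi''/\Phi$ uniformly on $[-1,1]$. The test function $\varphi(y/h)$ then gives $\al_h\ge c/h$ for small $h$.
\end{proof}

Let $\phi_h$ be the corresponding eigenfunction with $\|\phi_h\|=1$, chosen positive. It is even.

\begin{Prop}\label{prop:shear}
Let $0<h_1\le h_0$. There are $\lam_*(h_1)$ and a continuous function $\al(h,\lam)>4$ on $[h_1,h_0]\times[\lam_*(h_1),\infty)$, with $\al(h,\lam)\to\al_h$ uniformly as $\lam\to\infty$, such that:
\begin{enumerate}
\item[(a)] for $\al\ge4$, the operator $I+\sT(\al,\lam U_h)$ is invertible if and only if $\al\ne\al(h,\lam)$;
\item[(b)] at $\al=\al(h,\lam)$, the profile $\lam U_h$ is regular for $\sT(\al,\cdot)$ on $\cY$;
\item[(c)] the corresponding vectors $\xi,\zeta$ satisfy $\int\zeta\,\partial_\al\sT(\al,\lam U_h)\xi\ne0$.
\end{enumerate}
\end{Prop}

\begin{proof}
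Write $U=U_h$ and $V=V_h$. All limits are as $\lam\to\infty$, uniformly in $h\in[h_1,h_0]$.

\emph{Step 1: factorization.} Put $\sM=\sA+i\al\lam U$ and $\sS=\sM^{-1}\sA$. Since $i\al\lam U''=(\sM-\sA)V$,
\begin{equation}\label{eq:factor}
I+\sT(\al,\lam U)=\sK\sM\,\sB,\qquad\sB=I+V\sK-\sS V\sK.
\end{equation}
The factor $\sK\sM=I+i\al\lam\sK U$ is injective, hence invertible on $L^2$.

Give $H^1$ the inner product $\lb\cdot,\cdot\rb_\al=\lb\sA\,\cdot,\cdot\rb$. For $\psi=\sS\varphi$ we have $\|\psi\|_\al^2=\operatorname{Re}\lb\varphi,\psi\rb_\al$, so $\sS$ is a contraction on $H^1$. Dividing $\sM\psi=\sA\varphi$ by $\lam$ shows that any weak limit of $\psi$ is annihilated by $U$, and so is zero. The same identity then gives $\|\psi\|_\al\to0$. This argument also applies along sequences in which $(\al,h)$ converges. Thus $\sS\to0$ strongly on $H^1$, locally uniformly in $\al$. The same is true of
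\[
\partial_\al\sS=2\al\sS\sK(I-\sS)-\al^{-1}(\sS-\sS^2).
\]
The operators $V\sK$ and $\partial_\al(V\sK)$ are compact from $L^2$ to $H^1$. Therefore, in operator norm on $L^2$ and locally uniformly in $\al$,
\[
\sB\to\sB_\infty=I+V\sK=(\sA+V)\sK,\qquad\partial_\al\sB\to\partial_\al\sB_\infty.
\]
Also $\|\sB-I\|\le C\al^{-2}$ for all $\lam$ and all $\al\ge4$.

\emph{Step 2: the neutral wavenumber.} By Lemma \ref{lem:SL}, $\sB_\infty$ is invertible unless $\al=\al_h$. At $\al_h$ its kernel is spanned by $\xi_h=\sA\phi_h$, and the kernel of its transpose is spanned by $\phi_h$. Moreover,
\[
\int\phi_h\,\partial_\al\sB_\infty\,\xi_h=-2\al_h\int(\sK V\phi_h)\phi_h=2\al_h,\qquad\int\phi_h\xi_h>0.
\]
So for $\al$ near $\al_h$ and $\lam$ large, the system
\[
\sB\xi=d\,\phi_h,\qquad\int\phi_h\xi=\int\phi_h\xi_h
\]
has a unique solution $(\xi,d)\in L^2\times\C$. The operator $\sB$ fails to be invertible exactly when $d=0$, and then its kernel is $\C\xi$.

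The antilinear involution $\varphi(y)\mapsto\overline{\varphi(-y)}$ commutes with $\sA$, $V$ and $iU$. Call its fixed points \emph{symmetric}. By uniqueness, $\xi$ is symmetric and $d$ is real. As a function of $\al$, $d$ converges in $C^1$ to a function that vanishes at $\al_h$ with derivative $2\al_h$. Hence $d$ has a unique zero $\al(h,\lam)$ near $\al_h$, and this zero is continuous in $(h,\lam)$. With Step 1, this proves (a).

From now on let $\al=\al(h,\lam)$. Let $\phi^*$ span $\ker\sB^t$, with $\int\phi^*\phi_h=1$. Then $\phi^*$ is symmetric and $\phi^*\to\phi_h$ in $L^2$. We have $\phi^*=-\sK V(I-\sS^t)\phi^*$, and $\sS^t$ is a contraction on $H^{-1}$. So $\phi^*$ is bounded in $H^1$ and converges uniformly. Also $\phi:=\sK\xi\to\phi_h$ in $H^2$, hence in $C^1$.

By \eqref{eq:factor} we may take $\zeta=\sA\sM^{-1}\phi^*$. Then $\int\zeta\,\partial_\al\sT\,\xi=\int\phi^*\partial_\al\sB\,\xi\to2\al_h$, which proves (c).

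\emph{Step 3: the response to a change of profile.} Put $\psi=\sM^{-1}\phi^*\in H^2$. Integration by parts gives
\[
\int\zeta\,\sT(\al,W)\xi=i\al\int W\cR,\qquad\cR=\psi\xi+(\psi\phi)''=\phi\psi''+2\phi'\psi'+\al^2\phi\psi.
\]
The function $\cR$ is symmetric, so $\operatorname{Re}\cR$ is even and $\operatorname{Im}\cR$ is odd. We claim that for large $\lam$ neither vanishes identically.

Suppose that one of them vanishes along a sequence $\lam\to\infty$, with $h$ convergent. Let $\eps=(\al\lam)^{-1/3}$ and $X(z)=\eps^{-2}\psi(\eps z)$. Then
\[
-X''+\eps^2\al^2X+i\eps^{-1}U(\eps z)X=\phi^*(\eps z).
\]
Put $n=1+|X(0)|+|X'(0)|$. Along a subsequence, $X/n$ converges in $C^2_{\rm loc}$ to a function $X_1+iX_2$, with $X_1,X_2$ real, such that
\[
-X_1''-azX_2=b,\qquad-X_2''+azX_1=0.
\]
Here $a=U'(0)>0$ and $b=\phi_h(0)\lim n^{-1}$. By the choice of $n$, the triple $(X_1,X_2,b)$ is not zero.

Since $\cR(\eps z)/n\to\phi_h(0)(X_1''+iX_2'')$, either $X_1''\equiv0$ or $X_2''\equiv0$. In the first case, the first equation gives $b=0$ and $X_2\equiv0$, and the second gives $X_1\equiv0$. In the second case, the second equation gives $X_1\equiv0$, which returns us to the first case. This contradiction proves the claim. By parity, $\operatorname{Re}\cR$ and $\operatorname{Im}\cR$ are linearly independent.

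\emph{Step 4: band-limited perturbations suffice.} Fix $\lam$ and $h$, and let $\varpi_j=e^{\min(|y|,j)}$. The kernel of $\sK$ is $e^{-\al|y-y'|}/(2\al)$, so $\varpi_j\sK\varpi_j^{-1}$ is bounded uniformly in $j$. In the equation $\xi=-\sT\xi$, split each of $U$ and $U''$ into a compactly supported part and a uniformly small part. This gives $\|\varpi_j\xi\|\le\frac12\|\varpi_j\xi\|+C$. Hence $e^{|y|}\xi$, $e^{|y|}\phi$ and $e^{|y|}\phi'$ belong to $L^2$, and $e^{|y|}\cR\in L^1$.

Suppose that a real linear combination of $\operatorname{Re}\cR$ and $\operatorname{Im}\cR$ annihilates $\cY$. Its Fourier transform is analytic and vanishes on $(-\frac14,\frac14)$, so the combination is zero. By Step 3 it is the trivial combination. Thus $W\mapsto\int W\cR$ maps $\cY$ onto $\C$, and (b) follows.
\end{proof}

\section{A Vortex with a Single Neutral Mode}\label{sec:ring}

Let $\cX$ be the Banach space of real radial functions on $\R^2$ with spectrum in $|k|\le\frac12$ and norm $\sup\lb x\rb^{10}|\Om(x)|$. As in $\cY$, derivatives obey the same bound. For $\Om\in\cX$, the field $p=\Om\,x^\perp$ is divergence-free and has spectrum in $|k|\le\frac12$.

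The operator $T(p)$ of \eqref{eq:high} is compact on $L^2(\R^2)$; see Lemma \ref{lem:torus}, whose proof is independent of this section. It preserves each angular mode $\xi(r)e^{im\theta}$, and acts on $L^2(r\,dr)$ by
\begin{equation}\label{eq:Tm}
T_m(\Om)=im\,\cK(\Om+b\,\cK),\qquad b=\omega'/r=\Om''+3\Om'/r.
\end{equation}
Note that $T_0=0$ and that $T_{-m}$ is the complex conjugate of $T_m$.

Fix a radial Schwartz function $\eta$ with $\hat\eta=1$ on $|k|\le\frac14$ and $\hat\eta=0$ on $|k|\ge\frac12$. For $R\ge1$ and $U\in\cY$ put
\[
\Om_R[U]=R^{-1}\,\eta*U(|\cdot|-R)\in\cX.
\]
This depends continuously on $(R,U)$. Introduce the variable $y$ by $r=Re^{y/R}$, and put $\varrho=r/R$. For fixed $R$ we identify $L^2(r\,dr)$ with $L^2(\R,dy)$ through the unitary map $\xi\mapsto R^{1/2}\varrho\,\xi$.

\begin{Lem}\label{lem:ring}
Let $m\ge1$, $\al=m/R$ and $T_m=T_m(\Om_R[U])$. There is an absolute constant $C_1$ such that:
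\begin{enumerate}
\item[(a)] $\|T_m\|\le C_1\al\|U\|_\cY$, and $\|T_m\|\le C_1\al^{-1}\|U\|_\cY$ if $\al\ge4$;
\item[(b)] there are operators $\sT_R(\al,U)$, defined and smooth for real $\al\ge4$, such that
\[
T_m=\sT_R(m/R,U)+O(R^{-2}),\qquad\sT_R\to\sT,\qquad\partial_\al\sT_R\to\partial_\al\sT\qquad(R\to\infty).
\]
These statements hold in operator norm, uniformly for $U$ bounded in $\cY$ and $\al$ in compact subsets of $[4,\infty)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By linearity we may assume $\|U\|_\cY\le1$. Write $\Om=\Om_R[U]$. Since $||x-z|-|x||\le|z|$, and since $\Om''$ and $\Om'/r$ are the eigenvalues of the Hessian of $\Om$,
\begin{equation}\label{eq:tail}
R(|\Om|+|\Om'|+|b|)\le C\lb r-R\rb^{-10}.
\end{equation}
With $\|\cK\|\le1$, this gives the first bound in (a).

For bounded $y$, dominated convergence gives
\[
R\,\Om^{(j)}(R+y)\to\int\partial_1^j\eta(z)\,U(y-z_1)\,dz=U^{(j)}(y),\qquad j=0,1,2,
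\]
uniformly in $y$ and $U$. The last equality holds because $\hat\eta(k_1,0)=1$ on the spectrum of $U$. Together with \eqref{eq:tail}, this shows that the functions $g_1=\varrho^2R\,\Om$ and $g_2=\varrho^4R\,b$ are bounded and satisfy
\begin{equation}\label{eq:g}
g_1\to U,\quad g_2\to U''\quad\text{uniformly in }y\in\R,\qquad\sup_{r>2R}(|g_1|+|g_2|)\le CR^{-10}.
\end{equation}

Let $\al\ge4$. On the mode $m$, the Laplacian is $-\Delta=\varrho^{-2}(\al^2-\partial_y^2)$. After the unitary identification, $(-\Delta)^{-1}=\varrho\sK\varrho=\sK^+\varrho^2$. Here $\sK^\pm=\varrho^{\pm1}\sK\varrho^{\mp1}$ is convolution with $e^{\pm y/R-\al|y|}/(2\al)$. We have $\sK^-=(\sK^+)^*$ and $\|\sK^\pm\|\le2\al^{-2}$. Thus $\cK g=Q\sK^+\varrho^2g$ whenever $g,\varrho^2g\in L^2$. Using this identity and its adjoint in \eqref{eq:Tm}, we get
\begin{equation}\label{eq:TmQ}
T_m=i\al\,Q\sK^+\big(g_1+g_2\sK^-Q\big).
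\end{equation}
This gives the second bound in (a).

Define $\sT_R=i\al\sK^+(g_1+g_2\sK^-)$. The kernels of $\sK^\pm$ and their $\al$-derivatives converge in $L^1$ to those of $\sK$. With \eqref{eq:g}, this proves the two limits in (b).

It remains to remove $Q$ from \eqref{eq:TmQ}. Under the Hankel transform, $P(-\Delta)^{-1}1_{r\le2R}$ has kernel $k^{-2}J_m(kr)$ on $\{k\le1,\ r\le2R\}$, with respect to $k\,dk$ and $r\,dr$. On that set,
\[
|J_m(kr)|\le(kR)^m/m!\le k^m(e/4)^m,
\]
because $m\ge4R$. So its Hilbert--Schmidt norm is at most $CR(e/4)^{4R}$. For $r>2R$ we use \eqref{eq:g}. Altogether $\|P\sK^+g_j\|=\|g_j\sK^-P\|\le CR^{-2}$ for $j=1,2$, which proves (b).
\end{proof}

\begin{Prop}\label{prop:vortex}
There are $m\ge1$ and $\Om_*\in\cX$ such that $\Om_*$ is regular for $T_m$, and $I+T_n(\Om_*)$ is invertible for every $n\ne\pm m$.
\end{Prop}

\begin{proof}
\emph{Step 1: a path of shear flows.} Fix $\lam_0=\lam_*(h_0)$, and put $U^0=\lam_0U_{h_0}$ and $\al^0=\al(h_0,\lam_0)$. Choose $\rho\in(0,1)$ with
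\begin{equation}\label{eq:rho}
C_1\rho\,\al^0(\|U^0\|_\cY+1)<1.
\end{equation}
Next choose $h_1\le h_0$ with $\rho\al_{h_1}\ge8$. Then choose $\lam_1\ge\max\{\lam_0,\lam_*(h_1)\}$ with $\rho\,\al(h_1,\lam_1)\ge4$.

Move along straight segments from $(h_0,\lam_0)$ to $(h_0,\lam_1)$, and then to $(h_1,\lam_1)$. Proposition \ref{prop:shear} applies on both segments, and by its part (a) the two definitions of $\al(h,\lam)$ agree at the corner. We obtain a continuous path $(\al^\tau,U^\tau)$, $0\le\tau\le1$, such that $U^\tau$ is regular for $\sT(\al^\tau,\cdot)$ and $\rho\al^1\ge4$.

\emph{Step 2: a path of vortices.} Choose the null vectors $\xi^\tau,\zeta^\tau$ continuously in $\tau$. By a partition of unity, choose continuous $W_1^\tau,W_2^\tau\in\cY$ for which $\int\zeta^\tau\sT(\al^\tau,W_j^\tau)\xi^\tau$ equals $1$ for $j=1$ and $i$ for $j=2$. Then \eqref{eq:border} has a nondegenerate zero for each $\tau$.

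For a large integer $m$ put $R^\tau=m/\al^\tau$, and replace $\sT(\al^\tau,\cdot)$ in \eqref{eq:border} by $T_m(\Om_{R^\tau}[\cdot])$. By Lemma \ref{lem:ring}(b), this perturbation tends to zero in $C^1$ on bounded sets as $m\to\infty$, uniformly in $\tau$. It is continuous in $\tau$, since the identifications with $L^2(\R)$ are strongly continuous in $R$ and $T_m$ is compact. We obtain a continuous path
\[
\Om^\tau=\Om_{R^\tau}[U^\tau_m]\in\cX,\qquad\sup_\tau\|U_m^\tau-U^\tau\|_\cY\to0\quad(m\to\infty),
\]
all of whose points are regular for $T_m$.

\emph{Step 3: every other mode is invertible at one endpoint.} Let $m$ be large. If $1\le n\le\rho m$, then $\|T_n(\Om^0)\|<1$ by Lemma \ref{lem:ring}(a) and \eqref{eq:rho}. We claim that $I+T_n(\Om^1)$ is invertible for all $n>\rho m$ with $n\ne m$.

If not, there are sequences $m\to\infty$ and such $n=n(m)$ for which it has a unit null vector $\xi_m$. Put $R=R^1$ and $\al'=n/R\ge\rho\al^1\ge4$. By Lemma \ref{lem:ring}(a), $\al'$ is bounded. By Lemma \ref{lem:ring}(b) and Proposition \ref{prop:shear}(a), $\al'\to\al^1$.

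Let $\zeta_m$ be a unit null vector of the transpose of $I+T_m(\Om^1)$. Since $\sT$ is compact, along a subsequence $\xi_m$ and $\zeta_m$ converge to nonzero multiples of $\xi^1$ and $\zeta^1$. Lemma \ref{lem:ring}(b) and Proposition \ref{prop:shear}(c) now give
\[
0=\int\zeta_m\big(T_n(\Om^1)-T_m(\Om^1)\big)\xi_m=(\al'-\al^1)(c+o(1))+O(R^{-2})
\]
with $c\ne0$. This is impossible, since $|\al'-\al^1|=|n-m|/R\ge1/R$. We fix $m$ for which the claim holds.

\emph{Step 4: analytic continuation.} Let $Z\subset\cX$ be the set of points that are regular for $T_m$. Near any such point, $I+T_m$ fails to be invertible exactly where a scalar Schur complement $d:\cX\to\C$ vanishes. The function $d$ is real analytic, and regularity says that it is a submersion. Hence $Z$ is a real-analytic submanifold of codimension two. Let $Z_0$ be its connected component containing the path $\Om^\tau$.

For $n\ge1$ with $n\ne m$, let $Z_n\subset Z_0$ be the closed set where $I+T_n$ is not invertible. Locally, $Z_n$ is the zero set of a real-analytic function, namely the determinant of a finite-dimensional Schur complement. By the identity theorem, the interior of $Z_n$ in $Z_0$ is both open and closed. Step 3 shows that $Z_n\ne Z_0$, so this interior is empty. By Baire's theorem, some $\Om_*\in Z_0$ lies in no $Z_n$. The modes $n\le0$ follow from $T_0=0$ and complex conjugation.
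\end{proof}

\section{Proof of Non-identifiability}\label{sec:torus}

For $p=\Om\,x^\perp$ with $\Om\in\cX$, let $p^N=\sum_{j\in\Z^2}p(\cdot+2\pi Nj)$ be its periodization on $\T_N$. Its Fourier coefficients are $(2\pi N)^{-2}\hat p(k)$, $k\in\Z^2/N$. It is divergence-free and mean-free, and has spectrum in $|k|\le\frac12$. Since $p$ and its derivatives are $O(\lb x\rb^{-9})$, the norms of $p^N$ in $H^2(\T_N)$ and $W^{1,\infty}(\T_N)$ are bounded uniformly in $N\ge1$.

Let $\iota_N:L^2(\T_N)\to L^2(\R^2)$ be the following isometry. It sends a sequence of Fourier coefficients, suitably normalized, to the function whose Fourier transform takes those values on the squares of side $1/N$ centered at the points of $\Z^2/N$. It preserves real-valuedness.

\begin{Lem}\label{lem:torus}
The operator $T(p)$ is compact on $L^2(\R^2)$, and $\iota_NT(p^N)\iota_N^*\to T(p)$ in operator norm. The quadratic map $\cN$ is bounded on $L^2(\T_N)$, uniformly in $N\ge1$.
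\end{Lem}

\begin{proof}
In Fourier variables, $T(p)$ has the kernel
\[
\Gamma(k,l)=\frac{1_{|k|>1}}{4\pi^2|k|^2}\Big(i\,l\cdot\hat p(k-l)+\frac{1_{|l|>1}}{|l|^2}\,l^\perp\!\cdot(k-l)\,\hat\omega(k-l)\Big).
\]
This kernel is continuous almost everywhere, and $|\Gamma(k,l)|\le C\lb k\rb^{-1}1_{|k-l|\le1/2}$. The kernel of $\iota_NT(p^N)\iota_N^*$ is $\Gamma([k],[l])$, where $[k]$ is the point of $\Z^2/N$ nearest to $k$.

For any $M\ge1$, the parts of these kernels with $|k|\le M$ are Hilbert--Schmidt, and they converge in that norm by dominated convergence. By Schur's test, the remaining parts have operator norm $O(1/M)$, uniformly in $N$. This proves the first two assertions.

For the last one, let $w=-\nabla^\perp\cK\xi$. Then $\|w\|_{H^1}\le C\|\xi\|$, and the constant in $H^1(\T_N)\subset L^4(\T_N)$ is uniform for $N\ge1$. Hence
\[
\|\cK\operatorname{div}(w\xi')\|\le C\|w\xi'\|_{H^{-1}}\le C\|w\xi'\|_{L^{4/3}}\le C\|\xi\|\,\|\xi'\|.\qedhere
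\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p_*=\Om_*x^\perp$ be the vortex of Proposition \ref{prop:vortex}. On real $L^2(\R^2)$, the operator $I+T(p_*)$ has a two-dimensional kernel and a two-dimensional cokernel, both in the modes $\pm m$. Let $\Pi$ be the orthogonal projection onto the kernel, and fix $\xi_*\ne0$ in it.

By regularity there are $\Om_1,\Om_2\in\cX$ such that the vectors $T(\Om_jx^\perp)\xi_*$, $j=1,2$, span a complement of the range. Put $p_s=(\Om_*+s_1\Om_1+s_2\Om_2)x^\perp$. Then $(\xi_*,0)$ is a nondegenerate zero of
\[
(\xi,s)\longmapsto\big(\xi+T(p_s)\xi,\ \Pi\xi-\xi_*\big).
\]
By Lemma \ref{lem:torus}, the map
\[
(\xi,s)\longmapsto\big(\xi+\iota_NT(p_s^N)\iota_N^*\xi+\eps\,\iota_N\cN(\iota_N^*\xi),\ \Pi\xi-\xi_*\big)
\]
differs from it by $o(1)+O(\eps)$ in $C^1$ on bounded sets, as $N\to\infty$. So there are $\eps>0$ and $N_*$ such that, for every $N\ge N_*$, the second map has a zero with $|s|\le1$ and $\|\xi_*\|\le\|\xi\|\le2\|\xi_*\|$. The number $\eps$ does not depend on $N$.

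The equation shows that $\xi$ lies in the range of $\iota_N$. Hence $\eps\,\iota_N^*\xi$ solves \eqref{eq:high} on $\T_N$ with $p=p_s^N$, and it is smooth by elliptic regularity. Let $w=Qw$ be the corresponding velocity. Then
\[
\eps\|\xi_*\|\le\|\nabla w\|\le2\eps\|\xi_*\|.
\]
On $\T_N$, set
\[
u_1=p,\qquad u_2=p+w,\qquad f_j=Au_j+B(u_j,u_j).
\]
Then $Pu_1=Pu_2$, and $Qf_1=Qf_2=0$ by \eqref{eq:high}. The norms $\|p\|$ and $\|f_1\|$ are bounded uniformly in $N$. So is
\[
\|f_2-f_1\|\le\|p\otimes w+w\otimes p+w\otimes w\|.
\]

Finally, $f_j=Pf_j$, so the energy identity gives $\lb f_j,p\rb=\lb f_j,u_j\rb=\|\nabla u_j\|^2$. Since $p$ and $w$ have disjoint spectra,
\[
\|f_2-f_1\|\,\|p\|\ge\lb f_2-f_1,p\rb=\|\nabla w\|^2\ge\eps^2\|\xi_*\|^2.
\]
Thus $\|f_j\|\le C_*$ and $\|f_1-f_2\|\ge c_*$ on $\T_N$, with constants independent of $N$.

The fields $\nu Nu_j(Nx)$ are stationary solutions of \eqref{eq:nse} on $\T^2$ with viscosity $\nu$ and forces $\nu^2N^3f_j(Nx)$. This rescaling turns $P$ into $P_N$ and multiplies the $L^2$ norms of the forces by $\nu^2N^2$. The theorem follows.
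\end{proof}

\end{document}
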